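\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Sp}{\operatorname{Spec}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\frakG}{\mathfrak{G}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakU}{\mathfrak{U}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\frakY}{\mathfrak{Y}}
\newcommand{\frakZ}{\mathfrak{Z}}
\newcommand{\dt}{\otimes^{\mathbf L}}

\newtheorem{theorem}[subsection]{Theorem}
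\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{parag}[subsection]{}
\numberwithin{equation}{subsection}

\title{The Logarithmic Cartier Isomorphism and\\ Vanishing Theorems at $p$-Power Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cartier transform and the Deligne--Illusie decomposition are available for log smooth schemes that lift modulo $p^2$. We extend the vanishing theorems they yield to a class of schemes that need not be log smooth, or even reduced: regularly embedded subschemes whose conormal bundle satisfies a positivity condition. The $p^m$-torsion of a $p$-divisible group belongs to this class, and the condition does not depend on $m$. We deduce that, for $p$ larger than an explicit bound, Siegel cusp forms modulo $p$ lift to characteristic zero in an explicit range of weights, at every level divisible by $p$, on the integral models given by the torsion of the universal abelian scheme. The proof uses a log smooth model, with toric singularities, of multiplication by $n$ at the boundary. We also prove, for every $p$, a vanishing theorem that is uniform along the tower of unitary Shimura varieties with Drinfeld level structure.
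\end{abstract}

\tableofcontents

\section{Introduction}

\begin{parag}
Let $k$ be an algebraically closed field of characteristic $p>0$ and $W$ its ring of Witt vectors. The Cartier transform of Ogus and Vologodsky \cite{OV} extends the decomposition of the de Rham complex, due to Deligne and Illusie \cite{DI}, to modules with connection. Fersi \cite{SF1,SF2,SF3} develops it for log smooth schemes. This is the setting of Kato's version of the decomposition \cite{Kat89}, and there the Frobenius morphism need not be flat.

One of the main arithmetic uses of this theory is the vanishing of coherent cohomology, and through it the lifting of automorphic forms from characteristic $p$ to characteristic zero. Log smoothness confines that use to Shimura varieties with mild reduction. When the level is divisible by $p^m$, the natural integral models have special fibers with components of multiplicity divisible by large powers of $p$, and the theory does not apply to them. In this article we prove vanishing theorems on such models, with bounds that do not depend on $m$.
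\end{parag}

\begin{parag}
We first describe the Siegel case. Let $g\ge 2$ and $r\ge 1$. Let $\frakS$ be a smooth projective toroidal compactification over $W$ of a Siegel modular variety $\frakU$ of genus $g$ and level prime to $p$, and let $\frakA\ra\frakU$ be the universal abelian scheme. For every $n\ge 1$, we extend $\frakA[n]^r$ to a Cohen--Macaulay scheme $\frakZ_n$ that is finite and flat over $\frakS$ \eqref{model}. Its generic fiber is the normalization of that of $\frakS$ in $\frakA[n]^r$. For $r=1$ its components include the variety classifying a point of order $n$, and for $r=2g$ they include the variety of full level $n$.

For a weight $\kappa=(\kappa_1\ge\dots\ge\kappa_g)$, the dualizing sheaf of $\frakZ_n$ defines a sheaf $\calC_{n,\kappa}$ of cusp forms of weight $\kappa$ \eqref{cusp}. Over $\frakU$ it is the usual automorphic vector bundle, and on the generic fiber it is the usual subcanonical extension.
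\end{parag}

\begin{theorem}[\ref{siegel}]\label{introsiegel}
Suppose that $p>(r+1)g(g+1)/2$ and that
$$(p-2)\bigl(\kappa_g-(r+1)g-1\bigr)>\kappa_1-\kappa_g+r(2g-1).$$
Then, for every $n\ge 1$ and $j>0$, we have $H^j(\frakZ_n,\calC_{n,\kappa})=0$, and every cusp form of weight $\kappa$ on $\frakZ_n$ modulo a power of $p$ lifts to $W$. The condition on $\kappa$ holds for every parallel weight $\ge (r+1)g+2$.
\end{theorem}

\begin{parag}
Over a projective base, we prove a similar statement for $p$-divisible groups \eqref{pdiv}. In dimension one, which is the case of the unitary Shimura varieties of Harris and Taylor \cite{HT}, it reads as follows. We write $G[p^m]^{\mathrm{prim}}$ for the scheme of primitive elements of Kottwitz and Wake \cite{KW}, that is, the model of level $\Gamma_1(p^m)$.
\end{parag}

\begin{theorem}[\ref{dimone}]\label{introdimone}
Let $S$ be a smooth projective $k$-scheme of pure dimension $<p-1$ and $G$ a $p$-divisible group of dimension one over $S$, such that $(S,G)$ lifts modulo $p^2$. Suppose that the Hodge line bundle $\calE_G$ is ample. Then, for all $m\ge 1$, $a\ge 2$ and $j>0$,
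$$H^j\bigl(G[p^m]^{\mathrm{prim}},K_S\otimes\calE_G^{a}\bigr)=0.$$
\end{theorem}

\begin{parag}
If one gives up explicit weights, a different and more elementary argument works for every $p$ and reaches full level structures. In particular, on the regular models $\frakS(m)$ of Harris and Taylor with Drinfeld level $p^m$ at a place of degree one, we obtain a single integer $a_0$ such that
$$H^j\bigl(\frakS(m),\calE_G^a\bigr)=0\qquad\text{for all } j>0,\ a\ge a_0\text{ and }m\ge 1.$$
This is proved in \ref{full} and \ref{drinfeld}.
\end{parag}

\begin{parag}
We now explain the proof of \ref{introsiegel} and \ref{introdimone}. However singular it is, the scheme $G[p^m]$ is the fiber of a finite morphism between smooth spaces, namely multiplication by $p^m$ on $G$. Its conormal bundle is the Hodge bundle, for every $m$. We therefore apply the Cartier isomorphism to the ambient space and treat the structure sheaf of $G[p^m]$ as a coefficient. The iterated Frobenius pullbacks of this coefficient are controlled by the conormal bundle alone. This gives the general vanishing theorem \ref{main}.

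For the Siegel variety, multiplication by $n$ is not finite on the semi-abelian fibers. In section 7 we make it finite by normalization and prove that the result is log smooth over $W$ near the torsion points, even when $p$ divides $n$. This ambient space has toric singularities, so its Frobenius is not flat in general. Sections 4 and 5 are written in that generality.
\end{parag}

\begin{parag}
At level prime to $p$, vanishing and lifting theorems are due to Lan and Suh \cite{LS1,LS2}; see also Ghitza and Mullane \cite{GM} and Alexandre \cite{Ale}. The use of flag bundles, and of the Hodge and conjugate filtrations to prove positivity on them, comes from Brunebarbe, Goldring, Koskivirta and Stroh and from Alexandre (see \cite{Ale}). At infinite level, Scholze \cite{Sch} and Bhatt (see \cite{LP} \S 2) prove almost vanishing theorems for $\Ox^+$-modules. These do not concern a given integral model at finite level. We know of no earlier vanishing theorem on models of level $p^m$ with a range of weights independent of $m$.

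The descending induction on Frobenius pullbacks is Raynaud's (\cite{DI} 2.8), and the small twist along the boundary is that of Esnault and Viehweg (\cite{EV} \S 11). Arapura \cite{Ara} extended the induction to coherent coefficients on smooth projective varieties. In his language, section 5 computes the Frobenius amplitude of a torsion sheaf, and it follows his suggestion to use derived Frobenius pullbacks on singular schemes.
\end{parag}

\begin{parag}
Our results have three limitations. First, the schemes $\frakZ_n$ are not normal in general, and we prove nothing about their normalizations. Second, we do not claim that the bounds on $p$ and $\kappa$ are optimal. Third, we cannot treat the weight $a=1$ in \ref{introdimone}. That case is a Grauert--Riemenschneider statement for a liftable variety whose exceptional divisor need not have normal crossings \eqref{missing}. This is a local form of the vanishing problem for nef and big line bundles raised in (\cite{EV} \S 11), which we do not settle.
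\end{parag}

\section{Notations and conventions}

\begin{parag}
We set $W_2=W/p^2$ and give $\Sp k$, $\Sp W_2$ and $\Sp W$ the trivial logarithmic structure. Gothic letters denote $W$-schemes and the corresponding roman letters denote their special fibers. The letter $F$ denotes the absolute Frobenius. For a ring $R$ and a monoid $Q$, we write $A_R[Q]$ for the logarithmic scheme $\Sp R[Q]$ and $e^x$ for the monomial attached to $x\in Q$.

We denote by $\omega^a_X$ the sheaf of logarithmic $a$-forms of a logarithmic $k$-scheme $X$. For a Cohen--Macaulay scheme $X$ of pure dimension, flat over $k$ or $W$, we denote by $K_X$ the relative dualizing sheaf. We usually omit pullbacks of vector bundles from the notation.
\end{parag}

\section{Preliminaries}

\begin{parag}\label{toric}
Let $X$ be an fs logarithmic scheme, separated and of finite type, log smooth over $k$ and of pure dimension $N$. \'Etale locally, it has a strict \'etale morphism to $A_k[Q]$, where $Q$ is an fs monoid and $Q^{gp}$ is free (\cite{Kat89} 3.5). In particular $X$ is normal and Cohen--Macaulay. We call \emph{boundary} of $X$ the locus where its logarithmic structure is not trivial. The logarithmic structure consists of the functions that are invertible outside the boundary (\cite{Kat94} 11.6).
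\end{parag}

\begin{definition}\label{ambient}
An \emph{ambient space of dimension $N$} is one of the following.
\begin{enumerate}
\item A logarithmic scheme $X$ as in \ref{toric} that has a log smooth lifting to $W_2$.
\item A Noetherian formal $k$-scheme $X$ whose reduced subscheme is of finite type, which has a flat and formally smooth lifting to $W_2$, and whose sheaf of continuous $1$-forms has rank $N$. In this case the boundary is empty and $\omega^a_X$ is the sheaf of continuous $a$-forms.
\end{enumerate}
\end{definition}

\begin{theorem}[Deligne--Illusie, Kato]\label{DIK}
Let $X$ be an ambient space of dimension $N<p$. There exists an isomorphism
$$\varphi:\bigoplus_{a=0}^N\omega^a_X[-a]\xrightarrow{\sim}F_*\omega^{\bullet}_X$$
in the derived category of $\Ox_X$-modules which induces the inverse Cartier operator $C^{-1}$ on cohomology sheaves.
\end{theorem}

In the first case of \ref{ambient}, this is (\cite{Kat89} 4.12); note that $X\ra\Sp k$ is of Cartier type and that $k$ is perfect. In the second case, the proof of (\cite{DI} 2.1) applies without change, since it only uses local $p$-bases and local liftings of Frobenius; see \cite{AJP}.

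\begin{theorem}[Fujita \cite{Fuj}]\label{fujita}
Let $Z$ be a projective $k$-scheme, $H$ an ample line bundle and $\calF$ a coherent sheaf on $Z$. There exists an integer $m$ such that $H^j(Z,\calF\otimes H^m\otimes M)=0$ for all $j>0$ and all nef line bundles $M$.
\end{theorem}

\section{The Cartier isomorphism for boundary ideals}

\begin{parag}\label{ideals}
In this section, $X$ is an ambient space of dimension $N<p$ and $B$ is an effective Cartier divisor supported on its boundary. For a real number $t\ge 0$, let $\calJ_t\subset\Ox_X$ be the ideal of functions $f$ such that
$$\operatorname{ord}_E(f)>t\operatorname{ord}_E(B)$$
for every irreducible component $E$ of the boundary. If the boundary is empty, then $\calJ_t=\Ox_X$. We have $\calJ_t=\calJ_0$ for small $t>0$ and $\calJ_t=\calJ_0(-tB)$ for $t\in\N$.

In the first case of \ref{ambient}, we have
\begin{equation}\label{dualizing}
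K_X\simeq\calJ_0\,\omega^N_X,
\end{equation}
because both sheaves are reflexive and they agree in codimension one. Hence $\calJ_0$ is a maximal Cohen--Macaulay module.

\'Etale locally, we may choose the chart of \ref{toric} so that $B$ is the divisor of $e^b$ for some $b\in Q$. Then $\calJ_t$ is the pullback of the ideal of $k[Q]$ with basis the $e^x$, where $x\in Q^{gp}$ and $x-tb$ lies in the interior of the real cone spanned by $Q$. It follows that $\calJ_t\,\omega_X^{\bullet}$ is a subcomplex of $\omega_X^{\bullet}$.
\end{parag}

\begin{proposition}\label{decomp}
For every $t\ge 0$, there is an isomorphism in the derived category of $\Ox_X$-modules
$$\bigoplus_{a=0}^N\calJ_t\,\omega^a_X[-a]\xrightarrow{\sim}F_*\bigl(\calJ_{pt}\,\omega^{\bullet}_X\bigr).$$
\end{proposition}

\begin{proof}
In the second case of \ref{ambient}, this is \ref{DIK}. In the first case, consider the composition
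$$\bigoplus_a\calJ_t\,\omega^a_X[-a]\xrightarrow{1\otimes\varphi}\calJ_t\dt F_*\omega^{\bullet}_X\ra\calJ_t\otimes F_*\omega^{\bullet}_X\ra F_*\bigl(\calJ_{pt}\,\omega^{\bullet}_X\bigr),$$
where the last arrow sends $f\otimes\eta$ to $f^p\eta$. On the $a$th cohomology sheaf, it sends $f\otimes\xi$ to the class of $f^p\eta$, where $\eta$ is a closed form representing $C^{-1}(\xi)$.

To see that this map is bijective, we may work \'etale locally. Since Frobenius commutes with \'etale base change, we may suppose that $X=A_k[Q]$. The complex $\calJ_{pt}\,\omega^{\bullet}_X$ is then the direct sum of the Koszul complexes
$$e^x\otimes\bigl(\Lambda^{\bullet}(k\otimes Q^{gp}),\ x\wedge-\bigr),$$
over the $x\in Q^{gp}$ such that $x-ptb$ is interior to the cone. Such a complex is acyclic if $x\notin pQ^{gp}$. It has zero differential if $x=py$, and in that case the condition on $x$ says that $y-tb$ is interior. Finally, for $\xi\in\Lambda^aQ^{gp}$, our map sends $e^y\xi$ to the class of $e^{py}\xi$. It is therefore bijective.
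\end{proof}

\begin{parag}\label{condV}
Let $\calF$ be a perfect complex on $X$ and $t\ge 0$. We denote by $V(t,\calF)$ the assertion
$$H^j\bigl(X,\calJ_t\,\omega^a_X\dt\calF\bigr)=0\quad\text{whenever}\quad a+j>N.$$
\end{parag}

\begin{corollary}\label{descent}
The assertion $V(pt,\mathbf LF^*\calF)$ implies $V(t,\calF)$.
\end{corollary}

\begin{proof}
By the projection formula,
$$F_*\bigl(\calJ_{pt}\,\omega^a_X\bigr)\dt\calF\simeq F_*\bigl(\calJ_{pt}\,\omega^a_X\dt\mathbf LF^*\calF\bigr).$$
The hypothesis and the filtration of the de Rham complex by the degree of forms then show that $F_*(\calJ_{pt}\,\omega^{\bullet}_X)\dt\calF$ has no hypercohomology in degrees $>N$. We conclude by \ref{decomp}.
\end{proof}

\section{The vanishing theorem}

\begin{parag}\label{setup}
Keep the notation of \ref{ideals}. Let $Z\subset X$ be a closed subscheme, projective over $k$, whose ideal $\calI$ is locally generated by a regular sequence of length $c$. Suppose that $\calI/\calI^2$ has a filtration whose successive quotients are line bundles $N_1,\dots,N_c$ on $Z$. For $\alpha\in\N^c$, set
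$$N^{\alpha}=N_1^{\alpha_1}\otimes\dots\otimes N_c^{\alpha_c}.$$
We make no assumption on the singularities of $Z$, and we do not suppose that $Z$ lifts.
\end{parag}

\begin{lemma}\label{filtration}
Let $q=p^e$. The complex $\mathbf LF^{e*}\Ox_Z$ is a sheaf. It has a finite filtration whose successive quotients are the $\Ox_Z$-modules $N^{\alpha}$, for $\alpha\in\{0,\dots,q-1\}^c$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_c$ be local generators of $\calI$ whose classes $T_1,\dots,T_c$ in $\calI/\calI^2$ are adapted to the filtration. The pullback of their Koszul complex by $F^e$ is the Koszul complex of the regular sequence $f_1^q,\dots,f_c^q$. So $\mathbf LF^{e*}\Ox_Z=\Ox_X/\calI^{[q]}$, where $\calI^{[q]}$ is generated by the $q$th powers of the sections of $\calI$.

Locally, the graded ring of $\Ox_X$ for the $\calI$-adic filtration is $\Ox_Z[T_1,\dots,T_c]$. The initial forms $T_i^q$ of the $f_i^q$ are a regular sequence in it, so they generate the initial ideal of $\calI^{[q]}$. The graded ring of $\Ox_X/\calI^{[q]}$ is therefore the quotient of $S^{\bullet}(\calI/\calI^2)$ by the $q$th powers of the linear forms. It has the local basis $T^{\alpha}$, $\alpha\in\{0,\dots,q-1\}^c$.

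A change of adapted basis replaces $T_i$ by $u_iT_i+\sum_{j<i}u_{ij}T_j$, with $u_i$ invertible. It replaces $T^{\alpha}$ by the sum of $u^{\alpha}T^{\alpha}$ and of terms that are smaller for the lexicographic order on $(\alpha_c,\dots,\alpha_1)$. The lexicographic filtration is thus globally defined, and its quotients are the $N^{\alpha}$.
\end{proof}

\begin{theorem}\label{main}
Keep the assumptions of \ref{setup}; in particular $N<p$. Let $L$ be a line bundle on $X$. Suppose that, for every $\epsilon\in\{0,1\}^c$ and every sufficiently small rational number $t>0$, the $\Q$-line bundle $L(-tB)|_Z\otimes N^{\epsilon}$ is ample. Then
$$H^j\bigl(Z,(\calJ_0\,\omega^a_X\otimes L)|_Z\bigr)=0\quad\text{for}\quad a+j>N.$$
\end{theorem}

\begin{proof}
Since $\calJ_0$ is maximal Cohen--Macaulay, local generators of $\calI$ form a regular sequence on it. Hence
\begin{equation}\label{tor}
\calJ_0\,\omega^a_X\dt M=(\calJ_0\,\omega^a_X)|_Z\otimes M
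\end{equation}
for every line bundle $M$ on $Z$. Choose $t=p^{-f}$ so small that $\calJ_t=\calJ_0$ and that the ampleness hypothesis holds. Set $\calF=L\otimes\Ox_Z$, which is a perfect complex. We have to prove $V(t,\calF)$. By \ref{descent}, it is enough to prove $V(qt,\mathbf LF^{e*}\calF)$ for one integer $e\ge f$, where $q=p^e$.

For such $e$, the number $qt$ is an integer, so $\calJ_{qt}=\calJ_0(-qtB)$. By \ref{filtration} and \eqref{tor}, the complex $\calJ_{qt}\,\omega^a_X\dt\mathbf LF^{e*}\calF$ is a successive extension of the sheaves
$$(\calJ_0\,\omega^a_X)|_Z\otimes M_{\alpha},\qquad M_{\alpha}=L^q(-qtB)|_Z\otimes N^{\alpha},\qquad\alpha\in\{0,\dots,q-1\}^c.$$
Fix an ample line bundle $H$ on $Z$. Choose a rational number $\delta>0$ such that the $2^c$ classes $L(-tB)|_Z\otimes N^{\epsilon}$ remain nef after subtracting $\delta H$. The class $\frac1qM_{\alpha}$ is a convex combination of these $2^c$ classes, so $M_{\alpha}-q\delta H$ is nef. By \ref{fujita}, for $e$ large, the sheaves above have no cohomology in positive degrees, for all $a$ and all $\alpha$. Since $a\le N$, the inequality $a+j>N$ forces $j>0$. This finishes the proof.
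\end{proof}

\section{Torsion of $p$-divisible groups}

\begin{parag}\label{pdivsetup}
Let $S$ be a smooth projective $k$-scheme of pure dimension $d$ and $G$ a $p$-divisible group of dimension $c$ over $S$. Suppose that $S$ has a smooth lifting to $W_2$ over which $G$ lifts. By (\cite{Mes} II 3.3.13 and 3.3.18), the group $G$ is formally smooth and its completion $\widehat G$ along the unit section is a formal Lie group. We denote by $\calE_G$ the conormal bundle of the unit section.

For $m\ge 1$, let $X_m$ be the inverse image of $\widehat G$ by $p^m:G\ra G$. It is a $G[p^m]$-torsor over $\widehat G$, so it is a Noetherian formal scheme, finite and flat over $\widehat G$. It is formally smooth over $S$, because $G$ is formally smooth and $\widehat G\ra G$ is formally \'etale. The same construction applies to the lifting of $G$. Hence $X_m$ is an ambient space of dimension $d+c$.

The subscheme $G[p^m]\subset X_m$ is the inverse image of the unit section by the flat morphism $X_m\ra\widehat G$. It is therefore regularly embedded, and its conormal bundle is the pullback of $\calE_G$. By translation, $\Omega^1_{X_m/S}$ is also the pullback of $\calE_G$. Two facts follow: the relative dualizing sheaf of $G[p^m]\ra S$ is trivial, and
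\begin{equation}\label{topforms}
\omega^{d+c}_{X_m}\simeq K_S\otimes\det\calE_G.
\end{equation}
\end{parag}

\begin{parag}\label{prim}
Following \cite{KW}, let $G[p]^{\times}\subset G[p]$ be the closed subscheme defined by the annihilator of the augmentation ideal. Let $G[p^m]^{\mathrm{prim}}$ be its inverse image by the finite flat morphism $p^{m-1}:G[p^m]\ra G[p]$. The annihilator is $\mathscr{H}om_{\Ox_{G[p]}}(\Ox_S,\Ox_{G[p]})$. Since the relative dualizing sheaf of $G[p]$ is trivial, duality for the unit section identifies it with $\Ox_S$. Pulling back by $p^{m-1}$, we get an exact sequence
\begin{equation}\label{primseq}
0\ra\Ox_{G[p^{m-1}]}\ra\Ox_{G[p^m]}\ra\Ox_{G[p^m]^{\mathrm{prim}}}\ra 0.
\end{equation}
\end{parag}

\begin{theorem}\label{pdiv}
Keep the assumptions of \ref{pdivsetup} and suppose that $d+c<p$. Suppose that $\calE_G$ has a filtration whose quotients are line bundles $N_1,\dots,N_c$. Let $L$ be a line bundle on $S$ such that $L\otimes N^{\epsilon}$ is ample for every $\epsilon\in\{0,1\}^c$. Then, for all $m\ge 1$ and $j>0$,
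$$H^j\bigl(G[p^m],K_S\otimes\det\calE_G\otimes L\bigr)=H^j\bigl(G[p^m]^{\mathrm{prim}},K_S\otimes\det\calE_G\otimes L\bigr)=0.$$
\end{theorem}

\begin{proof}
The first group vanishes by \eqref{topforms} and \ref{main}, applied to $G[p^m]\subset X_m$ with $B=0$ and $a=d+c$. The same argument applies for $m=0$, with $X_0=\widehat G$. The second group then vanishes by \eqref{primseq}.
\end{proof}

\begin{corollary}\label{dimone}
If $c=1$, $d<p-1$ and $\calE_G$ is ample, then $H^j(G[p^m]^{\mathrm{prim}},K_S\otimes\calE_G^a)=0$ for all $m\ge 1$, $a\ge 2$ and $j>0$. The same holds on $G[p^m]$.
\end{corollary}

\begin{proof}
Take $L=\calE_G^{a-1}$ in \ref{pdiv}.
\end{proof}

\begin{parag}\label{HTparag}
Let $\frakS$ be one of the smooth projective unitary Shimura varieties of (\cite{HT} III.4), of relative dimension $h-1$ over $W$, at a place $w$ whose local field is $\Q_p$. The $p$-divisible group of its universal abelian scheme has a direct factor $G$ of dimension one and height $h$. The line bundle $\calE_G$ is ample, because it is numerically a positive multiple of the determinant of the Hodge bundle of the abelian scheme. For $p>h$, \ref{dimone} and the base change theorem show that, for all $m\ge 1$ and $a\ge 2$, every section of $K_{\frakS}\otimes\calE_G^a$ modulo $p$ on the model $G[p^m]^{\mathrm{prim}}$ lifts to $W$.
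\end{parag}

\begin{remark}\label{missing}
Under the assumptions of \ref{dimone}, $G[p^m]$ is a divisor of $X_m$ with ample conormal bundle. The graded pieces of $\omega^{d+1}_{X_m}$ for the filtration by the powers of its ideal are the sheaves $K_S\otimes\calE_G^a$ on $G[p^m]$, for $a\ge 1$. By \ref{dimone}, we get
$$H^j\bigl(X_m,\omega^{d+1}_{X_m}\bigr)\simeq H^j\bigl(G[p^m],K_S\otimes\calE_G\bigr)\quad\text{for }j>0.$$
The case $a=1$ is thus equivalent to Grauert--Riemenschneider vanishing for $X_m$. Our method does not reach it.
\end{remark}

\section{A log smooth model of multiplication by $n$}

\begin{parag}\label{FC}
Let $g\ge 2$ and let $\nu\ge 3$ be prime to $p$. Let $\frakU$ be a connected component of the moduli scheme over $W$ of principally polarized abelian schemes of dimension $g$ with level $\nu$ structure. Let $\frakS$ be a smooth projective toroidal compactification of $\frakU$. Its boundary $\frakD$ is a relative normal crossings divisor, and the universal abelian scheme $\frakA$ extends to a semi-abelian scheme $\frakG\ra\frakS$. Let $\calE$ be the conormal bundle of the unit section and $\lambda=\det\calE$. We use the following standard facts.
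\begin{enumerate}
\item $K_{\frakS}(\frakD)\simeq\lambda^{g+1}$ (\cite{FC} IV 5.7 and 6.7).
\item There is an effective divisor $B$ supported on $D$ such that $\lambda(-tB)$ is ample on $S$ for all small rational $t>0$ (\cite{FC} V 5.8).
\item There is a vector bundle $\calH$ on $S$, the logarithmic de Rham cohomology, which fits into exact sequences (\cite{GK} 6.2.1)
$$0\ra\calE\ra\calH\ra\calE^{\vee}\ra 0,\qquad 0\ra F^*\calE^{\vee}\ra\calH\ra F^*\calE\ra 0.$$
\item Let $s$ be a closed point of $S$ and $R=\widehat{\Ox}_{\frakS,s}=W[[t_1,\dots,t_d]]$, where the $t_i$ are \'etale coordinates and $\frakD$ is defined by $t=t_1\cdots t_l$. There exist an extension
$$0\ra T\ra\widetilde G\ra C\ra 0$$
of an abelian scheme by a split torus over $R$, a lattice $Y$ and a homomorphism $\iota:Y\ra\widetilde G(R[1/t])$ with the following properties. The formal completions of $\widetilde G$ and $\frakG_R$ along their closed fibers are isomorphic, which embeds $\widetilde G[n]$ in $\frakG_R[n]$. Over the fraction field of $R$, this embedding extends to an isomorphism of group schemes
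$$\{(h,y)\in\widetilde G\times Y\ :\ nh=\iota(y)\}\big/\{(\iota(y),ny)\ :\ y\in Y\}\xrightarrow{\sim}\frakA[n]$$
(\cite{FC} III 7.3, IV 5.7 and 6.7).
\end{enumerate}
\end{parag}

\begin{parag}\label{model}
Fix $r\ge 1$. For $n\ge 1$, let $\frakX_n$ be the normalization of $\frakG^r$ in the finite morphism $n:\frakA^r\ra\frakA^r$. It is finite over $\frakG^r$, and its restriction over $\frakU$ is $\frakA^r$. We equip it with the logarithmic structure of the functions that are invertible on $\frakA^r$. Let $\frakZ_n\subset\frakX_n$ be the inverse image of the unit section of $\frakG^r$. It is finite over $\frakS$, and its restriction over $\frakU$ is $\frakA[n]^r$.
\end{parag}

\begin{proposition}\label{logsmooth}
There is an open neighborhood of $\frakZ_n$ in $\frakX_n$ which is fs and log smooth over $W$.
\end{proposition}

\begin{proof}
Since $\frakZ_n$ is proper over $W$, it is enough to work near a closed point $z$ of its special fiber. Let $s$ be the image of $z$ in $S$. We apply \ref{FC} (4) to the $r$th power of $\frakG$, and we keep the letters $\widetilde G$, $T$, $C$, $Y$ and $\iota$ for the $r$th powers of these data. Let $P$ be the completed local ring of $\frakG^r$ at the unit point above $s$. It is also the completed local ring of $\widetilde G$ at that point. Let $x\in\frakG^r(P)$ and $\widetilde x\in\widetilde G(P)$ be the tautological points.

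We first describe $\frakX_n$ over $P$. The $\widetilde G[n]$-torsor $\{h\in\widetilde G:nh=\widetilde x\}$ is finite over $P$. It is therefore a disjoint union of spectra of completed local rings of $\widetilde G$ at points of the closed fiber. The isomorphism of formal completions maps it equivariantly to $\{h\in\frakG^r:nh=x\}$. Over the fraction field of $P$, the latter scheme is an $\frakA[n]^r$-torsor, and we have just reduced its structure group to $\widetilde G[n]$. By \ref{FC} (4), it is isomorphic to
$$\coprod_{y}\ \{h\in\widetilde G\ :\ nh=\widetilde x+\iota(y)\},$$
where $y$ runs over representatives of $Y/nY$. Let $\frakY_y$ be the normalization of $\widetilde G$ in the finite morphism
\begin{equation}\label{twisted}
\widetilde G[1/t]\ra\widetilde G[1/t],\qquad h\mapsto nh-\iota(y).
\end{equation}
All these schemes are excellent, so normalization commutes with completion. We obtain an isomorphism of $P$-schemes
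\begin{equation}\label{localX}
\frakX_n\times_{\frakG^r}\Sp P\simeq\coprod_y\frakY_y\times_{\widetilde G}\Sp P.
\end{equation}

We now compute $\frakY_y$. Since $R$ is regular and local, we have $C(R[1/t])=C(R)$, the map $\widetilde G(R)\ra C(R)$ is surjective, and $R[1/t]^{\times}$ is generated by $R^{\times}$ and $t_1,\dots,t_l$. We may thus write
$$\iota(y)=\iota_0+t^b,\qquad\iota_0\in\widetilde G(R),\qquad t^b=\prod_{i=1}^lb_i(t_i),$$
where $b_1,\dots,b_l$ are cocharacters of $T$. The morphism $h\mapsto nh-\iota_0$ lies over a finite flat morphism $C\ra C$. It factors as
$$\widetilde G\ra G'\ra\widetilde G,$$
where $G'$ is the pullback of the $T$-torsor $\widetilde G\ra C$ by that morphism. The second arrow is finite. The first is a morphism of $T$-torsors over $C$, equivariant for $n:T\ra T$.

Over an open subscheme $V\subset C$ on which $\widetilde G$ has a section, we trivialize both torsors by this section and its image. The morphism \eqref{twisted} lifts to a morphism $\widetilde G[1/t]\ra G'[1/t]$, which is given over $V$ by $\tau\mapsto\tau^nt^{-b}$. The scheme $\frakY_y$ is the normalization of $G'$ in this morphism. Let $M$ be the character group of $T$ and set
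$$Q=\bigl\{(\chi,a)\in M\oplus\Z^l\ :\ na_i+\langle\chi,b_i\rangle\ge 0\text{ for }1\le i\le l\bigr\}.$$
This is an fs monoid which contains $\N^l$ and satisfies $Q+\Z^l=M\oplus\Z^l$. We claim that
\begin{equation}\label{localY}
\frakY_y|_V=V\times_{A_W[\N^l]}A_W[Q],
\end{equation}
where $V\ra A_W[\N^l]$ is given by $t_1,\dots,t_l$. Indeed, the right hand side is normal, because $W[Q]$ is normal and $V\ra A_W[\N^l]$ is a regular morphism. It becomes $V[1/t]\times T$ after inverting $t$. A character $\chi$, seen as a function on $G'$, pulls back to the monomial attached to $(n\chi,-\langle\chi,b\rangle)\in Q$. Finally, the identity
$$n(\chi,a)=\bigl(n\chi,-\langle\chi,b\rangle\bigr)+\bigl(0,na+\langle\chi,b\rangle\bigr)$$
shows that the right hand side is finite over $G'|_V$. This proves the claim.

By \eqref{localX} and \eqref{localY}, and since $V$ is smooth over $R$, the completed local ring of $\frakX_n$ at $z$ is isomorphic, as a $W[\N^l]$-algebra, to the completed local ring of $\mathbb A^e_W\times_WA_W[Q]$ at a closed point of the special fiber, for some $e$. By Artin approximation (\cite{Art} 2.6), these two pointed schemes have a common \'etale neighborhood over $\Sp W[\N^l]$. On both sides, the logarithmic structure consists of the functions that are invertible where $t\ne 0$. The proposition follows.
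\end{proof}

\begin{corollary}\label{Zflat}
The scheme $\frakZ_n$ is Cohen--Macaulay, and it is finite and flat over $\frakS$. The immersion $Z_n\ra X_n$ is regular, its conormal bundle is $\calE^{\oplus r}$, and
$$K_{X_n}|_{Z_n}\simeq K_{Z_n}\otimes\lambda^r.$$
\end{corollary}

\begin{proof}
By \ref{logsmooth}, $\frakX_n$ and $X_n$ are Cohen--Macaulay near $\frakZ_n$ and $Z_n$. These subschemes are locally defined by $rg$ equations. They have codimension $rg$, since they are finite over $\frakS$ and $S$. The equations therefore form regular sequences, and the surjection from $\calE^{\oplus r}$ to the conormal sheaf is an isomorphism. So $\frakZ_n$ is Cohen--Macaulay of pure dimension $\dim\frakS$, and it is flat over the regular scheme $\frakS$. The last assertion is the adjunction formula.
\end{proof}

\section{Siegel cusp forms}

\begin{parag}\label{flag}
Keep the notation of section 7. Let $\pi:\mathrm{Fl}\ra\frakS$ be the bundle of complete flags of quotients $\calE=\calQ_g\ra\calQ_{g-1}\ra\dots\ra\calQ_0=0$, and let $L_i$ be the kernel of $\calQ_i\ra\calQ_{i-1}$. For $\mu\in\Z^g$, set
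\begin{equation}\label{Lmu}
L^{\mu}=\bigotimes_{i=1}^gL_i^{\mu_i}=\lambda^{\mu_g}\otimes\bigotimes_{i=1}^{g-1}(\det\calQ_i)^{\mu_i-\mu_{i+1}}.
\end{equation}
The relative canonical bundle of $\pi$ is $L^{-2\rho}$, where $2\rho=(g-1,g-3,\dots,1-g)$. For $\kappa_1\ge\dots\ge\kappa_g$, Kempf's theorem (\cite{Jan} II 4.5) says that $R\pi_*L^{\kappa}$ is a vector bundle $\calV_{\kappa}$ in degree zero. For instance, $\calV_{(a,\dots,a)}=\lambda^a$.
\end{parag}

\begin{parag}\label{cusp}
We define the \emph{sheaf of cusp forms of weight $\kappa$} on $\frakZ_n$ by
$$\calC_{n,\kappa}=K_{\frakZ_n}\otimes\lambda^{-g-1}\otimes\calV_{\kappa}.$$
It is flat over $W$, and its formation commutes with base change, by \ref{Zflat}. For $n=1$, it is $\calV_{\kappa}(-\frakD)$, by \ref{FC} (1). Over $\frakU$, it is the pullback of $\calV_{\kappa}$, since the relative dualizing sheaf of $\frakA[n]^r$ is trivial, as in \ref{pdivsetup}.

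After inverting $p$, the morphism $\frakX_n\ra\frakG^r$ is Kummer log \'etale, by Abhyankar's lemma, and hence so is $\frakZ_n\ra\frakS$. So $\frakZ_n[1/p]$ is the normalization of $\frakS[1/p]$ in $\frakA[n]^r$. On it, $\calC_{n,\kappa}$ is the subsheaf of $\calV_{\kappa}$ of sections that vanish along the boundary. Its global sections are thus the classical cusp forms.
\end{parag}

\begin{lemma}\label{slope}
Suppose that $p\ge 3$. Let $C$ be a smooth projective curve with a morphism to $S$, and let $\calQ$ be a locally free quotient of $\calE|_C$. Then
$$\deg\calQ\ge-\frac{\deg(\lambda|_C)}{p-2}.$$
\end{lemma}

\begin{proof}
Let $\calQ'$ be a locally free quotient of $\calE|_C$, possibly zero, of minimal degree $-v$. Every subsheaf of $\calE|_C$ has degree at most $\deg\lambda+v$, and every subsheaf of $\calE^{\vee}|_C$ has degree at most $v$. By the first sequence of \ref{FC} (3), every subsheaf of $\calH|_C$ has degree at most $\deg\lambda+2v$. By the second one, $\calH|_C$ contains $F^*\calQ'^{\vee}$, which has degree $pv$. Hence $(p-2)v\le\deg\lambda$.
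\end{proof}

\begin{parag}
Let $\Phi$ be the special fiber of the $r$th fiber power of $\mathrm{Fl}$ over $\frakS$. For $1\le u\le r$, we denote by $L_{(u)}^{\mu}$ the pullback of $L^{\mu}$ from the $u$th factor.
\end{parag}

\begin{lemma}\label{ample}
Suppose that $p\ge 3$. Let $w\in\Z$ and let $\mu^{(1)},\dots,\mu^{(r)}\in\Z^g$ be strictly decreasing sequences such that
$$(p-2)\Bigl(w+\sum_u\mu^{(u)}_g\Bigr)>\sum_u\bigl(\mu^{(u)}_1-\mu^{(u)}_g\bigr).$$
Then $\lambda^w(-tB)\otimes\bigotimes_uL_{(u)}^{\mu^{(u)}}$ is ample on $\Phi$ for all small rational $t>0$.
\end{lemma}

\begin{proof}
By \ref{slope}, the classes $\det\calQ_i+\frac{1}{p-2}\lambda$ are nef on each factor of $\Phi$. By \eqref{Lmu}, our class is the sum of two terms. The first is a combination of all these nef classes, for $1\le i<g$, with positive coefficients. It is nef, and it is ample relative to $S$. The second is $w'\lambda-tB$, where
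$$w'=w+\sum_u\mu^{(u)}_g-\frac{1}{p-2}\sum_u\bigl(\mu^{(u)}_1-\mu^{(u)}_g\bigr)>0.$$
It is ample on $S$ for small $t$, by \ref{FC} (2). The sum is therefore ample.
\end{proof}

\begin{theorem}\label{siegel}
Suppose that $p>(r+1)g(g+1)/2$. Let $\kappa=(\kappa_1\ge\dots\ge\kappa_g)$ be a weight such that
\begin{equation}\label{weight}
(p-2)\bigl(\kappa_g-(r+1)g-1\bigr)>\kappa_1-\kappa_g+r(2g-1).
\end{equation}
Then, for every $n\ge 1$, every $W$-algebra $R$ and every $j>0$, we have $H^j(\frakZ_{n,R},\calC_{n,\kappa})=0$, and the map
$$H^0(\frakZ_n,\calC_{n,\kappa})\otimes_WR\ra H^0(\frakZ_{n,R},\calC_{n,\kappa})$$
is bijective. Condition \eqref{weight} holds for $\kappa=(a,\dots,a)$ whenever $a\ge(r+1)g+2$.
\end{theorem}

\begin{proof}
By the base change theorem, it is enough to prove the vanishing for $R=k$. Let $X_n^{\circ}$ be the special fiber of a neighborhood as in \ref{logsmooth}, and set
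$$X=X_n^{\circ}\times_S\Phi,\qquad Z=Z_n\times_S\Phi.$$
With the logarithmic structure pulled back from $X_n^{\circ}$, the scheme $X$ is an ambient space of dimension
$$N=\frac{g(g+1)}{2}+rg+r\frac{g(g-1)}{2}=(r+1)\frac{g(g+1)}{2}<p.$$
The pullback of $B$ is an effective Cartier divisor supported on its boundary. By \ref{Zflat}, the subscheme $Z$ is regularly embedded, with conormal bundle $\calE^{\oplus r}$. We filter the $u$th copy of $\calE$ by the $u$th tautological flag. We are then in the situation of \ref{setup}. Set
$$L=\lambda^{-(g+1+r)}\otimes L_{(1)}^{\kappa}\otimes\bigotimes_{u=1}^rL_{(u)}^{2\rho}.$$

We check the hypothesis of \ref{main}. The line bundles $L\otimes N^{\epsilon}$ are the pullbacks, by the finite morphism $Z\ra\Phi$, of the bundles $\lambda^w\otimes\bigotimes_uL_{(u)}^{\mu^{(u)}}$ with
$$w=-(g+1+r),\qquad\mu^{(1)}=\kappa+2\rho+\epsilon^{(1)},\qquad\mu^{(u)}=2\rho+\epsilon^{(u)}\quad(u\ge 2),$$
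where $\epsilon^{(u)}\in\{0,1\}^g$. Consecutive entries of $2\rho$ differ by $2$, so each $\mu^{(u)}$ is strictly decreasing. In addition,
$$w+\sum_u\mu^{(u)}_g\ge\kappa_g-(r+1)g-1,\qquad\sum_u\bigl(\mu^{(u)}_1-\mu^{(u)}_g\bigr)\le\kappa_1-\kappa_g+r(2g-1).$$
By \eqref{weight} and \ref{ample}, the hypothesis is satisfied.

By \ref{main} for $a=N$ and \eqref{dualizing}, the sheaf $(K_X\otimes L)|_Z$ has no higher cohomology. By \ref{Zflat} and \ref{flag},
$$(K_X\otimes L)|_Z\simeq K_{Z_n}\otimes\lambda^r\otimes\bigotimes_uL_{(u)}^{-2\rho}\otimes L\simeq K_{Z_n}\otimes\lambda^{-g-1}\otimes L_{(1)}^{\kappa}.$$
By Kempf's theorem and the projection formula, the derived direct image of this sheaf by the flat morphism $Z\ra Z_n$ is $\calC_{n,\kappa}|_{Z_n}$. This proves the vanishing.

Finally, we have $g(g+1)/2\ge 2g-1$ and $g(g+1)/2\ge 3$. The assumption on $p$ then gives $p-2\ge r(2g-1)+2$, which implies the last assertion.
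\end{proof}

\section{Full level structures for arbitrary $p$}

In this section, we make no assumption on $p$. Let $\frakS$ be a flat projective $W$-scheme, $L$ an ample line bundle on it and $\frakA\ra\frakS$ a projective abelian scheme.

\begin{proposition}\label{uniform}
Let $n_0\ge 1$ and let $\calF$ be a coherent sheaf on $\frakA[n_0]$, flat over $W$. There exists an integer $a_0$ such that
$$H^j\bigl(\frakA,n^*\calF\otimes L^a\bigr)=0$$
for all $j>0$, $a\ge a_0$ and $n\ge 1$, where $n^*$ is the pullback by multiplication by $n$.
\end{proposition}

\begin{proof}
By flatness, we may work on the special fiber $A\ra S$. Let $\Theta$ be a symmetric relatively ample line bundle on $A$, trivialized along the unit section. Then $n^*\Theta\simeq\Theta^{n^2}$. For some $b>0$, the line bundle $H=\Theta\otimes L^b$ is ample. So is its pullback $\Theta^{n^2}\otimes L^b$, for every $n$. Hence $\Theta$ is nef. By \ref{fujita}, there is an integer $m$ such that $H^m\otimes M$ has no higher cohomology for every nef line bundle $M$ on $A$.

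Let $e=\dim A$. Choose an exact sequence
$$\mathcal P_e\ra\dots\ra\mathcal P_0\ra\calF\ra 0$$
on $A$, in which $\mathcal P_i$ is a direct sum of copies of $H^{-c_i}$, with $c_i\ge 0$. Let $c$ be a multiple of $n_0^2$ such that $c\ge m+c_i$ for all $i$. The line bundle $\Theta^c$ is a power of $n_0^*\Theta$, so it is trivial on $A[n_0]$ and $\calF\otimes\Theta^c\simeq\calF$. We tensor the sequence by $\Theta^c$, pull it back by the flat morphism $n$ and tensor it by $L^a$. This gives a resolution of $n^*\calF\otimes L^a$ up to length $e$, whose terms are sums of copies of
$$\Theta^{n^2(c-c_i)}\otimes L^{a-bc_i}.$$
For $a\ge bc$, each of these line bundles is the product of $H^m$ and a nef line bundle, and so has no higher cohomology. Since $A$ has dimension $e$, the proposition follows, with $a_0=bc$.
\end{proof}

\begin{theorem}\label{full}
Let $G$ be a direct factor of height $h$ of the $p$-divisible group of $\frakA$. For $m\ge 1$, let $\frakS(m)$ be the scheme-theoretic closure in $G[p^m]^h$ of the scheme of bases of $G[p^m]$ over $\frakS[1/p]$. For every vector bundle $\calV$ on $\frakS$, there exists an integer $a_0$ such that
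$$H^j\bigl(\frakS(m),\calV\otimes L^a\bigr)=0$$
for all $j>0$, $a\ge a_0$ and $m\ge 1$.
\end{theorem}

\begin{proof}
The morphism $p^{m-1}:G[p^m]^h\ra G[p]^h$ is finite and flat. The inverse image of $\frakS(1)$ is therefore flat over $W$. Its generic fiber is the scheme of bases, so it is equal to $\frakS(m)$.

Write $\frakA[p^{\infty}]=G\times G'$. The inverse image of $\frakS(1)$ by multiplication by $p^{m-1}$ on $\frakA^h$ is then $\frakS(m)\times_{\frakS}G'[p^{m-1}]^h$. The unit section of $G'$ makes $\Ox_{\frakS(m)}$ a direct summand of the structure sheaf of this scheme, as an $\Ox_{\frakS}$-module. We conclude by \ref{uniform}, applied to $\frakA^h$ with $n_0=p$ and $\calF=\Ox_{\frakS(1)}\otimes\calV$.
\end{proof}

\begin{parag}\label{drinfeld}
In the situation of \ref{HTparag}, the scheme of Drinfeld level $p^m$ structures on $G$ is a closed subscheme of $G[p^m]^h$ which is regular and flat over $\frakS$ (\cite{HT} III.4.1). Its generic fiber is the scheme of bases, so it is equal to $\frakS(m)$. Theorem \ref{full} thus applies to the whole tower of Harris and Taylor, with $L=\calE_G$.
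\end{parag}

\begin{remark}
Suppose that $\frakA$ is principally polarized of relative dimension $g$, with Hodge bundle $\calE$, and that $\lambda=\det\calE$ is ample. Take $G=\frakA[p^{\infty}]$ and $L=\lambda$. The Hodge--Tate map and the tautological points define a morphism $\Ox^{2g}_{\frakS(m)}\ra\calE/p^m$. Its maximal minors are sections of $\lambda/p^m$. By \ref{full}, every monomial of degree $a\ge a_0$ in these minors is the reduction of a global section of $\lambda^a$ on $\frakS(m)$. Approximations of this kind are obtained in (\cite{Sch} IV.3), at an unspecified level, from the perfectoid Shimura variety. Here the level $p^m$ suffices for a congruence modulo $p^m$, and the weight does not depend on $m$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ale} T. Alexandre, \emph{Vanishing results for the coherent cohomology of automorphic vector bundles over the Siegel variety in positive characteristic}, Algebra Number Theory 19 (2025), 143--193; corrected version, arXiv:2202.06691.

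\bibitem{AJP} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez and M. P\'erez Rodr\'iguez, \emph{On the decomposition of the de Rham complex on formal schemes}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. (2020).

\bibitem{Ara} D. Arapura, \emph{Frobenius amplitude and strong vanishing theorems for vector bundles}, with an appendix by D. S. Keeler, Duke Math. J. 121 (2004), 231--267.

\bibitem{Art} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem{DI} P. Deligne and L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987), 247--270.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{SF1} S. Fersi, \emph{Local logarithmic Cartier transform}, arXiv:2609.25172.

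\bibitem{SF2} S. Fersi, \emph{A topos-theoretic approach to the logarithmic Cartier transform}, arXiv:2609.27549.

\bibitem{SF3} S. Fersi, \emph{Indexed logarithmic Cartier transform}, arXiv:2610.07543.

\bibitem{Fuj} T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, in Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 519--528.

\bibitem{GM} A. Ghitza and S. Mullane, \emph{Cohomological vanishing on Siegel modular varieties and applications to lifting Siegel modular forms}, arXiv:1403.2451.

\bibitem{GK} W. Goldring and J.-S. Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. 217 (2019), 887--984.

\bibitem{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies 151, Princeton University Press, 2001.

\bibitem{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

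\bibitem{Kat89} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989, 191--224.

\bibitem{Kat94} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994), 1073--1099.

\bibitem{KW} R. Kottwitz and P. Wake, \emph{Primitive elements for $p$-divisible groups}, arXiv:1510.02814.

\bibitem{LP} K.-W. Lan and L. Pan, \emph{Some vanishing results for the rational completed cohomology of Shimura varieties}, arXiv:2603.27932.

\bibitem{LS1} K.-W. Lan and J. Suh, \emph{Liftability of mod $p$ cusp forms of parallel weights}, Int. Math. Res. Not. (2011), 1870--1879.

\bibitem{LS2} K.-W. Lan and J. Suh, \emph{Vanishing theorems for torsion automorphic sheaves on general PEL-type Shimura varieties}, Adv. Math. 242 (2013), 228--286.

\bibitem{Mes} W. Messing, \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. 264, Springer, 1972.

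\bibitem{OV} A. Ogus and V. Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES 106 (2007), 1--138.

\bibitem{Sch} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015), 945--1066.

\end{thebibliography}

\end{document}
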